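\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\un}{\mathbf{1}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Add}{\mathbf{Add}}
\newcommand{\Ex}{\mathbf{Ex}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\by}{\xrightarrow}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
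\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Generic splitting and Schur finiteness]{Generic splitting and the
spectrum of a Schur-finite tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Kahn's theorem describing the spectrum of the
centre of the universal abelian $\otimes$-category attached to a Schur-finite
rigid $\otimes$-category. A form of Cramer's rule replaces super Tannakian
theory. The argument works in any characteristic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of
\cite{K}. Our conventions are the following.
\begin{itemize}
\item Categories are essentially small. The prefix $\otimes$ means additive and
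symmetric monoidal (strongly so, for functors). We omit associativity and unit
constraints, and put $Z(\sC)=\End_\sC(\un)$.
\item Rigid $\otimes$-categories and $\otimes$-functors form $\Add^\rig$; the
abelian ones and exact $\otimes$-functors form $\Ex^\rig$.
\item A $\otimes$-category is \emph{integral} if $\un\neq 0$ and tensor products
of nonzero morphisms are nonzero. A $\otimes$-ideal $\bP$ of $\sC$ is
\emph{prime} if $\sC/\bP$ is integral.
\item The prime $\otimes$-ideals form a space $\Spec^\otimes\sC$, whose open
sets are the unions of the $D(f)=\{\bP\mid f\notin\bP\}$. Its
\emph{constructible topology} is generated by the quasi-compact open sets and
their complements.
\end{itemize}

\subsection{The theorem}
Let $\sC\in\Add^\rig$, and let $\lambda:\sC\to T(\sC)$ be the universal
$\otimes$-functor to a rigid abelian $\otimes$-category \cite{BVK}. A prime ideal
$M$ of $Z(T(\sC))$ defines a Serre quotient $T(\sC)\sslash M$ (see
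\S\ref{s.res}). Sending $M$ to the ideal of morphisms killed by
$\sC\to T(\sC)\sslash M$, one obtains the map \cite[(6.1)]{K}
\[\phi:\Spec Z(T(\sC))\to\Spec^\otimes\sC.\]

\begin{thm}[Kahn, {\cite[Th. 7.10]{K}}]\label{main}
Suppose that $\sC$ is $\Q$-linear and Schur-finite: each object is killed by some
Schur functor.\\
a) The map $\phi$ is a homeomorphism onto $\Spec^\otimes\sC$ with its
constructible topology.\\
b) The kernel of $\lambda$ is the ideal $\sqrt[\otimes]{0}$ of
$\otimes$-nilpotent morphisms.\\
c) The ring $Z(T(\sC))$ is a field exactly when $\Spec^\otimes\sC$ is a point.
When $Z(\sC)$ is a field, this means that $\Spec^\otimes\sC=\{\sN_\sC\}$, where
$\sN_\sC$ is the ideal of morphisms universally of trace $0$.
\end{thm}

We prove it under a weaker hypothesis, which does not involve the characteristic
(Theorem \ref{t.gen}).

\subsection{The method}
The difficulty is the bijectivity of $\phi$. In \cite{K} it is deduced from
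O'Sullivan's super Tannakian hulls \cite[Th. 10.10]{os}, whose construction goes
through representations of general linear supergroups, equivariant sheaves on
superschemes and transitive supergroupoids. Here we use neither this theorem nor
Deligne's fibre functors \cite{dtens}.

Suppose $\sC$ integral. For a morphism $f$, take a linear relation of minimal
degree between the permutations of $f^{\otimes n}$, and separate the permutations
which fix $n$ from the others. What results is the equation $fgf=f$, up to a
denominator (Lemma \ref{l.key}). Consequently every object of Freyd's free
abelian category on $\sC$ is, up to a denominator, a direct summand of an object
of $\sC$ (Proposition \ref{p.ret}). Both surjectivity and injectivity of $\phi$
follow from this.

\subsection{Earlier work}
The idea of dividing by the objects killed by a nonzero morphism to $\un$ is
O'Sullivan's \cite{os}, who applies it to presheaves. Splitting morphisms by
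tensoring with an \emph{object} is the hypothesis of the existence theorems for
abelian envelopes of Benson--Etingof--Ostrik \cite[\S 2]{BEO} and Coulembier
\cite[Th. A]{coul}. Our observation is that, if one tensors with a
\emph{morphism} instead, splitting is automatic in the Schur-finite case.
Isolating the last strand of a permutation is a classical device; Etingof and
Penneys \cite{EP} use it to draw consequences on rigidity and traces from the
inequality $\dim\End(X^{\otimes n})<n!$. The supports of Section \ref{s.supp} and
the plan of the passage from bijectivity to Theorem \ref{main} come from
\cite{K}; we prove all that we need about them.

In tensor triangular geometry, the analogous comparison between the homological
spectrum and the Balmer spectrum was proven by Hyslop \cite{hys} for Schur-finite
rational rigid $2$-rings, by methods modelled on Deligne's. It is extended in
\cite{NoS} under an integral finiteness condition on the permutation action. I
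have seen only excerpts of the latter preprint, and cannot say whether its
argument overlaps with Lemma \ref{l.key}.

\section{Reminders and torsion objects}

A \emph{Serre $\otimes$-ideal} of an abelian $\otimes$-category $\sA$ is a Serre
subcategory $\sI$ with $\sA\otimes\sI\subseteq\sI$. The Serre quotient
$\sA\sslash\sI$ has the same objects as $\sA$, and a morphism of $\sA$ vanishes
in it if and only if its image lies in $\sI$.

\subsection{What we quote}\label{s.quote}
The proof relies on the following facts. None has a finiteness hypothesis, and
(2), (3) are the construction of $T(\sC)$. Let $\sC\in\Add^\rig$.
\begin{enumerate}
\item In $\sA\in\Ex^\rig$, the tensor product is exact and subobjects of $\un$
are direct summands \cite[Prop. 1.16, 1.17]{dm}. For a Serre $\otimes$-ideal
$\sI$, the projection $\sA\to\sA\sslash\sI$ is a morphism of $\Ex^\rig$
\cite[Prop. 3.5]{BVK}.
\item Freyd's free abelian category $\Ab(\sC)$ has a right exact
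$\otimes$-structure for which $\sC$ is a full $\otimes$-subcategory
\cite[Prop. 1.8]{BVHP}. A strictly full subcategory containing $\sC$ and stable
under finite direct sums, kernels and cokernels is all of $\Ab(\sC)$
\cite[Lemma 4.1]{BVK}.
\item One has $T(\sC)=\Ab(\sC)\sslash\sI_0$, where $\sI_0$ is the Serre
$\otimes$-ideal generated by the $\Ker(1_A\otimes i)$ for all objects $A$ and
monomorphisms $i$. With the induced $\otimes$-structure, $T(\sC)$ is rigid. Any
$\otimes$-functor from $\sC$ to $\sB\in\Ex^\rig$ extends to an exact
$\otimes$-functor $T(\sC)\to\sB$, uniquely up to $\otimes$-isomorphism
\cite[Prop. 3.2, 4.4, Th. 5.1]{BVK}.
\item If $Z(\sC)$ is a field, $\sN_\sC$ is the largest proper $\otimes$-ideal of
$\sC$ \cite[Prop. 7.1.4]{AK}.
\end{enumerate}

\subsection{Torsion}
We abbreviate $1_H\otimes w$ to $H\otimes w$. Given $h:H\to\un$ and
$A\by{w}B\by{v}C$ in a $\otimes$-category, we have
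\begin{equation}\label{e.nat}
h\otimes(vw)=v\circ(h\otimes 1_B)\circ(H\otimes w).
\end{equation}
This will be used constantly, often with $v$ or $w$ an identity.

\begin{lemma}\label{l.tors}
Let $\sA$ be an abelian $\otimes$-category with right exact tensor product. Let
$\Sigma$ be a class of morphisms with target $\un$, containing $1_\un$ and stable
under $\otimes$. The objects $A$ such that $h\otimes 1_A=0$ for some $h\in\Sigma$
form a Serre $\otimes$-ideal $\sT_\Sigma$. A morphism $f$ of $\sA$ vanishes in
$\sA\sslash\sT_\Sigma$ if and only if $h\otimes f=0$ for some $h\in\Sigma$.
\end{lemma}

\begin{proof}
Apply \eqref{e.nat} to the epi-mono factorisation of $f$. As $H\otimes-$
preserves epimorphisms, we get
\[h\otimes f=0\iff h\otimes 1_{\IM f}=0.\]
This gives the stability of $\sT_\Sigma$ under subobjects and quotients, as well
as the last claim. Clearly $\sT_\Sigma\otimes\sA\subseteq\sT_\Sigma$. Finally, let
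$0\to A'\to A\to A''\to 0$ be exact, with $h'\otimes 1_{A'}=0$ and
$h''\otimes 1_{A''}=0$. Then $h''\otimes 1_A$ factors through $A'$, so
$h'\otimes h''\otimes 1_A=0$ by \eqref{e.nat}.
\end{proof}

\section{Supports}\label{s.supp}

In this section $\sA\in\Ex^\rig$ and $Z=Z(\sA)$. By exactness,
$\IM(f\otimes g)=\IM f\otimes\IM g$. Hence a nonzero $\sA$ is integral as soon as
tensor products of nonzero \emph{objects} are nonzero.

\subsection{The idempotent of a morphism}
Let $f:A\to B$ have adjoint $\tilde f:\un\to A^\vee\otimes B$. By
\S\ref{s.quote} (1), there is an idempotent $e(f)\in Z$ with
$\Ker e(f)=\Ker\tilde f$; it is unique since $Z$ is commutative.

\begin{lemma}\label{l.supp}
Let $f,g$ be morphisms of $\sA$.\\
a) $f\otimes g=0\iff e(f)g=0$.\\
b) For any $F:\sA\to\sB$ in $\Ex^\rig$, $F(f)=0\iff F(e(f))=0$.\\
c) $e(f\otimes g)=e(f)e(g)$.\\
d) Any $z\in Z$ is the product of $e(z)$ and a unit.
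\end{lemma}

\begin{proof}
The morphisms $f$ and $\tilde f$ generate the same $\otimes$-ideal, while
$\tilde f$ and $e(f)$ have isomorphic images. This gives a) and b), by the
exactness of $\otimes$ and of $F$.

c) For $z\in Z$, a) gives
\[e(f\otimes g)z=0\iff f\otimes zg=0\iff g\otimes e(f)z=0\iff e(g)e(f)z=0,\]
and an idempotent is determined by its annihilator.

d) Let $e=e(z)$ and $t=z+1-e$. By a), $z(1-e)=0$, so $z=et$ and $1-e=(1-e)t$. If
$tg=0$ for a morphism $g$, then $(1-e)g=0$ and $zg=0$; the latter gives $eg=0$ by
a), so $g=0$. Thus $t:\un\to\un$ is mono and epi, hence invertible.
\end{proof}

\subsection{The quotient at a prime}\label{s.res}
For $M\in\Spec Z$, put $\sA\sslash M=\sA\sslash\sT_{Z\setminus M}$.

\begin{lemma}\label{l.res}
A morphism $f$ of $\sA$ vanishes in $\sA\sslash M$ if and only if $e(f)\in M$. The
category $\sA\sslash M$ is integral, and $Z\to Z(\sA\sslash M)$ has kernel $M$.
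\end{lemma}

\begin{proof}
By Lemmas \ref{l.tors} and \ref{l.supp} a), $f$ vanishes if and only if $ze(f)=0$
for some $z\notin M$. This forces $e(f)\in M$; conversely, take $z=1-e(f)$. The
other two claims now follow from Lemma \ref{l.supp} c), applied to identities,
and from Lemma \ref{l.supp} d).
\end{proof}

In particular $\sT_{Z\setminus M}=\{A\mid e(1_A)\in M\}$, so $\sA\sslash M$ is the
category of \cite[Rem. 4.20, Not. 4.22]{K}. For $\sA=T(\sC)$ we get
\begin{equation}\label{e.phi}
\phi(M)=\{f\mid e(\lambda f)\in M\}.
\end{equation}

\section{Generic splitting}

\subsection{Moderate categories}

\begin{defn}
An integral $\sC\in\Add^\rig$ is \emph{moderate} if, for every $X\in\sC$, the
permutation action $Z(\sC)[\fS_n]\to\End(X^{\otimes n})$ has a nonzero kernel for
some $n$.
\end{defn}

\begin{ex}\label{ex.schur}
Let $\sC\in\Add^\rig$ be linear over a field $k$. Suppose that, for each $X$, some
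nonzero element of some $k[\fS_n]$ acts as $0$ on $X^{\otimes n}$. Then $\sC/\bP$
is moderate for every prime $\bP$, because $k$ injects into $Z(\sC/\bP)$. This
applies when $k=\Q$ and $\sC$ is Schur-finite, since a Schur functor is the image
of a nonzero idempotent of $\Q[\fS_n]$.
\end{ex}

\emph{In the rest of this section, $\sC\in\Add^\rig$ is integral and moderate.}

\begin{defn}
A \emph{denominator} is a nonzero morphism $h:H\to\un$ of $\sC$. A morphism
$u:A\to B$ of $\Ab(\sC)$ is \emph{generically split} if there are a denominator
$h:H\to\un$ and a morphism $v:H\otimes B\to A$ such that
\[u\circ v\circ(H\otimes u)=h\otimes u.\]
\end{defn}

By integrality, $1_\un$ is a denominator and denominators are stable under
$\otimes$. The source of a denominator will be denoted by the corresponding
capital letter.

\subsection{Cramer's rule}

\begin{lemma}\label{l.key}
Every morphism $f:X\to Y$ of $\sC$ is generically split.
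\end{lemma}

\begin{proof}
Since $\sC$ is moderate, there is a relation
\begin{equation}\label{e.rel}
\sum_{\sigma\in\fS_n}c_\sigma\,\sigma\circ f^{\otimes n}=0
\end{equation}
with $c_\sigma\in Z(\sC)$ not all zero. Choose one with $n$ minimal; then
$n\ge 1$, as $f^{\otimes 0}=1_\un$. After composing with a permutation, we may
assume $c_1\neq 0$. Put $X'=X^{\otimes(n-1)}$, $Y'=Y^{\otimes(n-1)}$, and view
$\fS_{n-1}$ as the stabiliser of $n$. By minimality,
\[h_0=\sum_{\sigma\in\fS_{n-1}}c_\sigma\,\sigma\circ f^{\otimes(n-1)}:X'\to Y'\]
is nonzero. The terms of \eqref{e.rel} indexed by $\fS_{n-1}$ add up to
$h_0\otimes f$.

Any other $\sigma$ moves the $i$-th factor to the last place, for some $i<n$.
Compute $f^{\otimes n}$ by applying $f$ first in the $n$-th factor and last in
the $i$-th. By naturality, applying $f$ in the $i$-th factor and then $\sigma$ is
the same as applying $\sigma$ and then $Y'\otimes f$. So
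$\sigma\circ f^{\otimes n}$ begins with $X'\otimes f$ and ends with
$Y'\otimes f$, and \eqref{e.rel} reads
\begin{equation}\label{e.cramer}
h_0\otimes f=(Y'\otimes f)\circ g_0\circ(X'\otimes f)
\end{equation}
for some $g_0:X'\otimes Y\to Y'\otimes X$.

Let $\varepsilon:{Y'}^\vee\otimes Y'\to\un$ be the evaluation. Put
$H={Y'}^\vee\otimes X'$ and
\[h=\varepsilon\circ({Y'}^\vee\otimes h_0),\qquad
g=(\varepsilon\otimes 1_X)\circ({Y'}^\vee\otimes g_0).\]
Then $h\neq 0$, being the adjoint of $h_0$. Tensoring \eqref{e.cramer} with
${Y'}^\vee$ and composing with $\varepsilon\otimes 1_Y$, we get
$h\otimes f=f\circ g\circ(H\otimes f)$.
\end{proof}

\begin{ex}
For a linear map $f$ of rank $r$ between vector spaces, \eqref{e.rel} is
$\Lambda^{r+1}f=0$. Up to sign, the entries of $h$ and $g$ are the minors of $f$
of sizes $r$ and $r-1$.
\end{ex}

\subsection{The objects of $\Ab(\sC)$}

\begin{prop}\label{p.ret}
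For every $A\in\Ab(\sC)$, there is a denominator $h$ such that $h\otimes 1_A$
factors as
\begin{equation}\label{e.ret}
H\otimes A\by{a}X\by{a'}A,\qquad X\in\sC.
\end{equation}
\end{prop}

\begin{proof}
Call such an $A$ \emph{good}. Objects of $\sC$ are good, with $h=1_\un$. If $A$ is
good, so is $S\otimes A$ for $S\in\sC$: tensor \eqref{e.ret} with $S$. By
\eqref{e.nat}, $A$ is good as soon as $h\otimes 1_A$ factors through a good object
for some denominator $h$.

Let $A$ and $B$ be good, with $h\otimes 1_A=a'a$ as in \eqref{e.ret} and
$l\otimes 1_B$ equal to $L\otimes B\by{b}Y\by{b'}B$. Then
$h\otimes l\otimes 1_{A\oplus B}$ factors through $X\oplus Y$, so $A\oplus B$ is
good. By \S\ref{s.quote} (2), it remains to show that the kernel and cokernel of
any $u:A\to B$ are good.

1) \emph{$u$ is generically split.} The morphism
$f=b\circ(L\otimes ua'):L\otimes X\to Y$ belongs to $\sC$, by fullness. Lemma
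\ref{l.key} provides a denominator $r$ and a morphism $g$ with
\begin{equation}\label{e.f}
f\circ g\circ(R\otimes f)=r\otimes f.
\end{equation}
With $w=b\circ(L\otimes h\otimes 1_B)$, we have
\begin{align*}
b'\circ f&=u\circ(l\otimes a'),\\
f\circ(L\otimes a)&=w\circ(L\otimes H\otimes u),\\
b'\circ f\circ(L\otimes a)&=l\otimes h\otimes u.
\end{align*}
Compose \eqref{e.f} with $b'$ on the left and with $R\otimes L\otimes a$ on the
right. The result is
\begin{equation}\label{e.u}
u\circ v\circ(S\otimes u)=s\otimes u,
\end{equation}
where $s=r\otimes l\otimes h$ and $v=(l\otimes a')\circ g\circ(R\otimes w)$.

2) \emph{The kernel $i:K\to A$ of $u$.} By \eqref{e.u}, we can write
$s\otimes 1_A-v\circ(S\otimes u)=i\kappa$ with $\kappa:S\otimes A\to K$. Then
$i\kappa\circ(S\otimes i)=s\otimes i$, that is,
$\kappa\circ(S\otimes i)=s\otimes 1_K$. So $s\otimes 1_K$ factors through the good
object $S\otimes A$.

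3) \emph{The cokernel $p:B\to Q$ of $u$.} By \eqref{e.u} and right exactness, we
can write $s\otimes 1_B-uv=\gamma\circ(S\otimes p)$ with $\gamma:S\otimes Q\to B$.
Then $p\gamma\circ(S\otimes p)=s\otimes p$, that is, $p\gamma=s\otimes 1_Q$. So
$s\otimes 1_Q$ factors through the good object $B$.
\end{proof}

\section{Application to $T(\sC)$}

\subsection{The integral case}
Let $\sC$ be integral and moderate. Apply Lemma \ref{l.tors} to $\Ab(\sC)$ and the
class of denominators. We get a Serre $\otimes$-ideal $\sT$, whose objects we
call \emph{torsion}. Put $E(\sC)=\Ab(\sC)\sslash\sT$.

\begin{thm}\label{t.env}
a) We have $\sI_0\subseteq\sT$. Hence $E(\sC)$ is the quotient of $T(\sC)$ by a
Serre $\otimes$-ideal, and belongs to $\Ex^\rig$.\\
b) The functor $\sC\to E(\sC)$ is faithful and $E(\sC)$ is integral.\\
c) Let $G:T(\sC)\to\sB$ be in $\Ex^\rig$, with $\sB$ integral and $G\lambda$
faithful. Then $G(A)=0$ if and only if $A$ is torsion.
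\end{thm}

\begin{proof}
For $A\in\Ab(\sC)$, choose $h,a,a'$ as in \eqref{e.ret}.

a) Let $i:B\to B'$ be a monomorphism and let $j:K\to A\otimes B$ be the kernel of
$A\otimes i$. The morphism $w=(a\otimes 1_B)\circ(H\otimes j)$ satisfies
\[(X\otimes i)\circ w
=(a\otimes 1_{B'})\circ\big(H\otimes((A\otimes i)\circ j)\big)=0.\]
As $X$ is dualisable, $X\otimes i$ is a monomorphism, so $w=0$. Hence
$h\otimes j=(a'\otimes 1_B)\circ w=0$, and $K$ is torsion. We conclude by
\S\ref{s.quote} (1) and (3).

For b) and c), consider the morphism of $\sC$
\[f_A:H\otimes X\by{H\otimes a'}H\otimes A\by{a}X.\]
Since $a'\circ f_A\circ(H\otimes a)=h\otimes h\otimes 1_A$, it is nonzero whenever
$A$ is not torsion.

b) Faithfulness follows from Lemma \ref{l.tors} and the integrality of $\sC$; in
particular $E(\sC)\neq 0$. If $A$ and $B$ are not torsion, $f_A\otimes f_B$ is
nonzero in $\sC$, hence in $E(\sC)$. It factors through the tensor product of
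$A\otimes B$ with an object of $\sC$, so $A\otimes B\neq 0$ in $E(\sC)$.

c) If $l\otimes 1_A=0$ for a denominator $l$, then $G(l)\otimes 1_{G(A)}=0$ with
$G(l)\neq 0$, so $G(A)=0$. If $A$ is not torsion, then $G(f_A)$ is nonzero and
factors through $G(H)\otimes G(A)$, so $G(A)\neq 0$.
\end{proof}

\begin{rk}
By Lemma \ref{l.supp} a) and d), a category of $\Ex^\rig$ is integral if and only
if its centre is a field. So $E(\sC)$ is universal for faithful
$\otimes$-functors from $\sC$ to such categories, with respect to exact
$\otimes$-functors. In the Schur-finite case, it is the abelian envelope which
\cite[Th. 7.8]{K} obtains from \cite{os}.
\end{rk}

\subsection{The fibres of $\phi$}
From now on, $\sC\in\Add^\rig$ is arbitrary.

\begin{prop}\label{p.fib}
Let $\bP\in\Spec^\otimes\sC$. If $\sC/\bP$ is moderate, then $\phi^{-1}(\bP)$ has
exactly one element.
\end{prop}

\begin{proof}
Let $q:T(\sC)\to T(\sC/\bP)$ be induced by the projection, and let $F$ be its
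composition with $T(\sC/\bP)\to E(\sC/\bP)$. By Theorem \ref{t.env} b), the ideal
$M=\{z\in Z(T(\sC))\mid F(z)=0\}$ is prime and $F\lambda$ has kernel $\bP$. By
Lemma \ref{l.supp} b) and \eqref{e.phi}, this kernel is $\phi(M)$.

Now let $M'$ be any prime with $\phi(M')=\bP$. The faithful $\otimes$-functor
$\sC/\bP\to T(\sC)\sslash M'$ extends to an exact $\otimes$-functor $G$ on
$T(\sC/\bP)$. By the uniqueness in \S\ref{s.quote} (3), $Gq$ is isomorphic to the
projection $T(\sC)\to T(\sC)\sslash M'$. For $z\in Z(T(\sC))$, Lemma \ref{l.res}
and Theorem \ref{t.env} c) give
\[z\in M'\iff Gq(\IM z)=0\iff q(\IM z)\text{ is torsion}\iff F(z)=0.\]
Thus $M'=M$.
\end{proof}

\subsection{End of the proof}
By Example \ref{ex.schur}, Theorem \ref{main} is a special case of the following.

\begin{thm}\label{t.gen}
Let $\sC\in\Add^\rig$ be such that $\sC/\bP$ is moderate for every prime $\bP$.
Then statements a), b) and c) of Theorem \ref{main} hold.
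\end{thm}

\begin{proof}
a) By Proposition \ref{p.fib}, $\phi$ is bijective. By \eqref{e.phi},
$\phi^{-1}(D(f))$ is the open and closed subset defined by the idempotent
$e(\lambda f)$. So $\phi$ is continuous, and $D(f)$ is quasi-compact as the image
of this subset. The quasi-compact open sets of $\Spec^\otimes\sC$ are therefore
the finite unions of the $D(f)$. Their inverse images are open and closed, so
$\phi$ is continuous for the constructible topology. This topology is Hausdorff,
as two distinct primes are separated by some $D(f)$ and its complement. A
continuous bijection from a quasi-compact space to a Hausdorff space is a
homeomorphism.

b) We have $\lambda f=0$ if and only if $e(\lambda f)=0$, and an idempotent is
zero if and only if it lies in all prime ideals. By \eqref{e.phi} and the
surjectivity of $\phi$, the kernel of $\lambda$ is thus the intersection of all
prime $\otimes$-ideals. It contains $\sqrt[\otimes]{0}$.

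Conversely, suppose that $f$ is not $\otimes$-nilpotent. By Zorn's lemma, choose
$\bP$ maximal among the $\otimes$-ideals containing no $f^{\otimes n}$; it is
enough to see that $\bP$ is prime. Suppose $u\otimes v\in\bP$ with
$u,v\notin\bP$. The $\otimes$-ideal $\{w\mid u\otimes w\in\bP\}$ contains $\bP$
and $v$, hence some $f^{\otimes m}$. Then
$\{w\mid w\otimes f^{\otimes m}\in\bP\}$ contains $\bP$ and $u$, hence some
$f^{\otimes n}$. So $f^{\otimes(n+m)}\in\bP$, a contradiction.

c) By Lemma \ref{l.supp} d), $Z(T(\sC))$ is a field if and only if it has exactly
one prime ideal, so the first claim follows from a). If $Z(\sC)$ is a field, take
$f=1_\un$ in the previous paragraph. By \S\ref{s.quote} (4) we get $\bP=\sN_\sC$,
which is therefore prime. This gives the second claim.
\end{proof}

\begin{rk}
Some hypothesis is needed for both halves of Proposition \ref{p.fib}. There are
nonzero categories with $T(\sC)=0$ \cite[Ex. 5.4]{BVK}, and for the second
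Delannoy category the fibre over $0$ has two points \cite[\S 9]{CS}.
\end{rk}

\end{document}
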